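\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\let\epsilon=\varepsilon
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Bergman projections with degenerate Gevrey weights]{Sharp semiclassical asymptotics for Bergman projections with degenerate Gevrey weights}
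\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiong and Xu showed that the Bergman kernel of a strictly plurisubharmonic Gevrey-$s$ weight has a Gevrey asymptotic expansion with remainder $\exp(-ch^{-1/(2s-1)})$. We extend this to points where the Levi form degenerates. If the leading part of the weight has degree $m$ and is strictly plurisubharmonic off the origin, the remainder is $\exp(-ch^{-1/(m(s-1)+1)})$, hence exponentially small for analytic weights. In one variable we treat every point of finite type. In both settings we determine the optimal Gevrey order for every leading part and every $s\geq1$. We also obtain a Gevrey expansion, without the optimal order, for all weighted homogeneous leading parts of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a smooth plurisubharmonic function on a pseudoconvex open set $\Omega\subset\CC^n$, and let $h>0$ be small. We write $L^2_\Phi(\Omega)$ for the $L^2$ space of $e^{-2\Phi/h}$ times Lebesgue measure, and $H_\Phi(\Omega)$ for its subspace of holomorphic functions. The orthogonal projection onto $H_\Phi(\Omega)$ is
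\[
\Pi u(x)=\int_\Omega K(x,\bar y)u(y)e^{-2\Phi(y)/h}\,L(dy),
\]
where $K$ is the Bergman kernel.

For strictly plurisubharmonic $\Phi$, the work of Tian \cite{Ti}, Catlin \cite{Ca99} and Zelditch \cite{Ze} (see also \cite{BBS,HS}) leads to the expansion
\begin{equation}\label{classical}
K(x,\bar y)\sim h^{-n}e^{2\Psi(x,\bar y)/h}\sum_{l\geq0}a_l(x,\bar y)h^l,
\end{equation}
with $\Psi$ an almost holomorphic extension of $\Phi$. For real analytic weights it holds with an error $\OO(e^{-c/h})$ \cite{RSV,De,DHS}. Recall that $\Phi$ is in the Gevrey class $\GG^s$, $s\geq1$, if locally $|\partial^\alpha\Phi|\leq C^{|\alpha|+1}\alpha!^s$. For $s>1$, Xiong and Xu \cite[Theorem 1.1 and Corollary 1.3]{XX} proved that
\begin{equation}\label{XXbound}
|\partial^\alpha a_l|\leq C^{1+|\alpha|+l}\alpha!^s\,l!^{2s-1},
\end{equation}
and that the truncated sum reproduces holomorphic functions and approximates $K$ up to an error $\exp(-ch^{-1/(2s-1)})$.

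Where the Levi form degenerates, \eqref{classical} fails. Expansions in fractional powers of $h$ were obtained by Cho, Kamimoto and Nose \cite{CKN} for torus invariant models, and by Marinescu and Savale \cite{MS} at points of finite type on Riemann surfaces. Chiang \cite{Chi} recently obtained them in any dimension, for quasihomogeneous models, under spectral gap assumptions. These expansions hold modulo $\OO(h^\infty)$ and do not control the growth of the coefficients. Two questions remain.
\begin{itemize}
\item[(a)] Do Gevrey estimates hold at degenerate points, and with which exponent?
\item[(b)] Is the remainder still exponentially small when the weight is analytic?
\end{itemize}

Suppose that the Levi form does not vanish to infinite order at $0\in\Omega$. Subtracting a pluriharmonic polynomial from $\Phi$ changes $K$ by an explicit factor, so we may assume that
\begin{equation}\label{leading}
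\Phi(x)=P(x)+\OO(|x|^{m+1}),
\end{equation}
where $P$ is a homogeneous plurisubharmonic polynomial of degree $m$ which is not pluriharmonic. Then $m$ is even. We consider two cases.
\begin{itemize}
\item[(I)] $n\geq1$, and $P$ is strictly plurisubharmonic on $\CC^n\setminus\{0\}$. We put $\mu=0$.
\item[(II)] $n=1$, and $\theta\mapsto\Delta P(e^{i\theta})$ has real zeros. We let $\mu$ be their largest multiplicity, an even number between $2$ and $m-2$.
\end{itemize}
For $n=1$ these cases are exhaustive. The setting of \cite{XX} is case (I) with $m=2$. Define
\begin{equation}\label{sigma}
\sigma=\begin{cases}\dfrac1m+s-1&\text{in case (I)},\\[2mm]
\dfrac{\mu+2}{m}+\max\Bigl(s-1,\dfrac\mu2\Bigr)&\text{in case (II)},\end{cases}
\end{equation}
and introduce the rescaled kernel
\[
K_\epsilon(z,\bar w)=\epsilon^{2n}K(\epsilon z,\epsilon\bar w),\qquad\epsilon=h^{1/m}.
\]
Let $K_P$ be the Bergman kernel of $e^{-2P}$ on $\CC^n$. The following two theorems are our main result.

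\begin{thm}\label{main}
Let $s\geq1$, and let $\Phi\in\GG^s(\Omega;\RR)$ be plurisubharmonic and satisfy \eqref{leading}, with $P$ as in {\rm(I)} or {\rm(II)}. There are entire functions $b_j$ on $\CC^{2n}$, determined by the Taylor series of $\Phi$ at $0$, with $b_0=K_P$, and a constant $C$ such that
\begin{equation}\label{expansion}
\Bigl|K_\epsilon(z,\bar w)-\sum_{j<J}b_j(z,\bar w)\epsilon^j\Bigr|\leq C^{J+1}J!^{\sigma}\epsilon^J\,e^{C(|z|^m+|w|^m)}
\end{equation}
for all $J\geq0$, $0<\epsilon\leq1/C$ and $|z|,|w|\leq1/(C\epsilon)$. In particular, $|b_j(z,\bar w)|\leq C^{j+1}j!^\sigma e^{C(|z|^m+|w|^m)}$.
\end{thm}

\begin{thm}\label{optimal}
For every $P$ as in {\rm(I)} or {\rm(II)} and every $s\geq1$, there are a plurisubharmonic $\Phi\in\GG^s(\CC^n)$ satisfying \eqref{leading} and a point $w$ such that \eqref{expansion} fails at $z=w$ whenever $\sigma$ is replaced by a smaller number. If $s-1\geq\mu/2$, as is always true in case {\rm(I)}, one can arrange that
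\begin{equation}\label{coeffsharp}
\limsup_{j\to\infty}\frac{\log|b_j(w,\bar w)|}{j\log j}=\sigma.
\end{equation}
\end{thm}

Truncation gives an approximate Bergman projection. Put
\[
\kappa=\frac1{m\sigma},\qquad\rho=h^{(1-\kappa)/m},\qquad
\widetilde K(x,\bar y)=\epsilon^{-2n}\sum_{j<c_0h^{-\kappa}}b_j(x/\epsilon,\bar y/\epsilon)\epsilon^j.
\]

\begin{corr}\label{projection}
For suitable positive constants $c_0,c_1,c_2,c$,
\[
K(x,\bar y)=\widetilde K(x,\bar y)+\OO(1)e^{-ch^{-\kappa}}e^{(\Phi(x)+\Phi(y))/h},\qquad|x|,|y|\leq c_1\rho.
\]
In case {\rm(I)}, where $\kappa=1/(m(s-1)+1)$, the operator
$\widetilde\Pi u(x)=\int_{|y|<c_1\rho}\widetilde K(x,\bar y)u(y)e^{-2\Phi(y)/h}L(dy)$ satisfies
\[
\widetilde\Pi-1=\OO(1)e^{-ch^{-\kappa}}:H_\Phi(\Omega)\to L^2_\Phi(\{|x|<c_2\rho\}).
\]
\end{corr}

This answers (a) in cases (I) and (II). The answer to (b) is yes in case (I): for $s=1$ we have $\kappa=\rho=1$, so the error is $e^{-c/h}$ on a fixed neighborhood of the degenerate point. Case (II) behaves differently. For $P=(\Re z)^m$, $m\geq4$, the optimal order is $\sigma=\max(s,m/2)$. Analytic weights then do no better than weights in $\GG^{m/2}$, and $\kappa=2/m^2$ for both.

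\begin{rem}
For $m=2$ we have $\kappa=1/(2s-1)$, the constants are locally uniform in the base point, and we obtain the estimates of \cite{XX} in rescaled form. To see \eqref{XXbound}, let $j=2l+|\alpha|$. By \eqref{classical}, $\partial^\alpha a_l(0)/\alpha!$ is the coefficient of $\epsilon^j(z,\bar w)^\alpha$ in the formal product $e^{-2\Psi(\epsilon z,\epsilon\bar w)/\epsilon^2}\sum b_i\epsilon^i$. Truncate the exponent and the sum at order $j$. Both factors are then $\OO(C^j)$ for $|z|,|w|\leq\sqrt j$ and $|\epsilon|\leq cj^{-\sigma}$. Cauchy's inequalities bound the coefficient by $C^{j+1}j^{(2s-1)l+(s-1)|\alpha|}$, which is \eqref{XXbound}. The optimality of the exponent $2s-1$ is due to \cite[Remark 3.5]{XX}.
\end{rem}

For $n\geq2$, a Gevrey expansion exists well beyond case (I), although we do not determine its optimal order.

\begin{thm}\label{weighted}
Let $\Omega\ni0$ be bounded and pseudoconvex, and let $\Phi\in\GG^s(\Omega;\RR)$ be plurisubharmonic. Let $p_1\leq\dots\leq p_n$ and $m$ be positive integers, and put $\pi_\epsilon z=(\epsilon^{p_1}z_1,\dots,\epsilon^{p_n}z_n)$. Suppose that $\epsilon^{-m}\Phi\circ\pi_\epsilon\to P$ as $\epsilon\to0$, and that the hypersurface $\Re z_0+P(z)=0$ is everywhere of finite D'Angelo type. Then $K_\epsilon(z,\bar w)=\epsilon^{2\sum p_j}K(\pi_\epsilon z,\pi_\epsilon\bar w)$, $\epsilon=h^{1/m}$, has an expansion \eqref{expansion} on every compact set of $(z,w)$, with $\sigma=\sigma_P+(s-1)/p_1$. The number $\sigma_P$ depends only on $P$ and the $p_j$.
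\end{thm}

Some condition on the leading part is needed when $n\geq2$. For $\Phi=|x_1|^6+|x_1x_2|^2+|x_2|^6$ on a ball, $K(0,0)\asymp(h|\log h|)^{-1}$, so there is no expansion in powers of $h$; see \cite{Her,Chi}.

The proof in \cite{XX} uses stationary phase and a recursion for the $a_l$, neither of which is available at a degenerate point. We show instead that $K_\epsilon$ is very close to a holomorphic function of $\epsilon$. Following Christ \cite{Ch1} and Hezari--Xu \cite{HX}, we first replace $\Phi$ by a Taylor polynomial of high degree. Moser's method \cite{Mo} then makes the curvature form almost independent of $\epsilon$, after which the Kodaira Laplacians form a holomorphic family in the sense of Kato \cite{Ka}. The main difficulty is to carry out Moser's construction near the zeros of $\Delta P$, and this is the source of the term $\mu/2$. Gaussian decay in case (I) comes from a Hamiltonian flow at complex time, in the spirit of \cite{CT,Sj}. The lower bound in case (II) uses the complex zeros that underlie the counterexamples of Christ and Geller \cite{CG}; see also \cite{Ch2}.

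Section \ref{tools} collects the tools. The approximate kernel is constructed in Section \ref{kernel} and compared with $K$ in Section \ref{reproducing}. Section \ref{sharp} proves Theorem \ref{optimal}, and Appendix \ref{app} proves Theorem \ref{weighted}. From now on, Lebesgue measure is omitted from integrals.

\section{Gevrey expansions and $L^2$ tools}\label{tools}

\subsection{Gevrey expansions from holomorphic approximation}

\begin{lem}\label{gevrey}
Fix $\sigma,a,c,C>0$. Let $M\geq1$ be an integer, and let $f$ be a function on $(0,\epsilon_0]$, $\epsilon_0\geq aM^{-\sigma}$, with $|f|\leq e^{CM}$. Suppose that for every $N\geq M$ there is a function $F_N$, holomorphic for $|\tau|\leq aN^{-\sigma}$, such that $|F_N|\leq e^{CN}$ there and $|f-F_N|\leq Ce^{-cN}$ on $(0,aN^{-\sigma}]$. Then $f_j=\lim_NF_N^{(j)}(0)/j!$ exists, and
\[
\Bigl|f(\epsilon)-\sum_{j<J}f_j\epsilon^j\Bigr|\leq C_1^{J+M}J!^\sigma\epsilon^J,\qquad J\geq0,\quad0<\epsilon\leq\epsilon_0,
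\]
where $C_1$ depends only on $\sigma,a,c,C$.
\end{lem}

\begin{proof}
Put $F_{M-1}=0$ and $D_N=F_N-F_{N-1}$. For $N>M$, $D_N$ is bounded by $2e^{CN}$ on its disc and is $\OO(e^{-cN})$ on a radius. In a disc slit along a radius, the harmonic measure of the slit tends to $1$ at the center. The two constants theorem therefore gives $\lambda\in(0,1)$ and $C'$ such that
\[
|D_N(\tau)|\leq d_N\quad\text{for }|\tau|\leq\rho_N:=\lambda aN^{-\sigma},
\]
where $d_M=e^{CM}$ and $d_N=C'e^{-cN/2}$ for $N>M$. Hence the $f_j$ exist.

Let $T$ denote the Taylor polynomial of degree $<J$ at $0$. By Cauchy's inequalities, $2d_N(2\epsilon/\rho_N)^J$ bounds $|(D_N-TD_N)(\epsilon)|$ if $2\epsilon\leq\rho_N$, and bounds $|TD_N(\epsilon)|$ if $2\epsilon>\rho_N$. Let $N_1\geq M$ be the first index with $2\epsilon>\rho_{N_1}$. At the point $\epsilon$,
\[
f-\sum_{j<J}f_j\epsilon^j=(f-F_{N_1-1})+\sum_{M\leq N<N_1}(D_N-TD_N)-\sum_{N\geq N_1}TD_N.
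\]
If $C'$ is large, the first term is at most $d_{N_1}$ in modulus. The whole expression is thus bounded by $3(2\epsilon/\lambda a)^J\sum_{N\geq M}d_NN^{\sigma J}$. We conclude by the inequality $x^J\leq J!\,e^x$.
\end{proof}

\subsection{The Kodaira Laplacian}

For a smooth real weight $\phi$ with Levi matrix $\LL\phi$, put
\[
Z=e^{-\phi}\db e^{\phi},\qquad A=d^c\phi=i(\db-\partial)\phi,\qquad\nabla=d-iA,\qquad V=8\LL\phi-\Delta\phi.
\]
A subscript indicates the weight when necessary. We identify $(0,1)$-forms with their vectors of coefficients. Adjoints, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to unweighted $L^2$. The components $Z_j=\partial_{\bar z_j}+\phi_{\bar z_j}$ and their adjoints are constant linear combinations of the components of $\nabla$, and $[Z_k,Z_j^*]=2\phi_{z_j\bar z_k}$. On $(0,1)$-forms this gives
\begin{equation}\label{box}
\Box:=4(ZZ^*+Z^*Z)=4\sum_jZ_j^*Z_j+8\LL\phi=\nabla^*\nabla+V.
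\end{equation}
Let $q(u,v)=(\Box u,v)$ and $q(u)=q(u,u)$. With $\jz=(1+|z|^2)^{1/2}$, set
\[
\nu=\frac m{\mu+2}\geq1,\qquad W=\Delta P+\jz^{2\nu-2},\qquad\tn u^2=\int|\nabla u|^2+W|u|^2.
\]
We call $\phi$ \emph{coercive} on an open set $D$ if $q(u)\geq c\tn u^2$ for all test forms in $D$. In that case $\HH(D)$ denotes their completion with respect to $q$.

\begin{lem}\label{coercive}
For compactly supported $v\in H^1(\CC^n)$,
\begin{equation}\label{uncertainty}
\int\jz^{2\nu-2}|v|^2\leq C\int|dv|^2+\Delta P\,|v|^2.
\end{equation}
If $\phi$ is plurisubharmonic and $\LL\phi\geq c(\Delta\phi+\Delta P)$, then $q(u)\geq c'(\tn u^2+\int\Delta\phi\,|u|^2)$. In particular, $P$ is coercive on $\CC^n$.
\end{lem}

\begin{proof}
By Poincar\'e's inequality on $\{|z|<2\}$, it suffices to bound the integral over $|z|\geq1$ on the left of \eqref{uncertainty}. In case (I) this is immediate. In case (II), write $\Delta P=r^{m-2}f_0(\theta)$. On any arc of length comparable to $t\leq1$, we have $f_0\geq ct^\mu$ on at least half of the arc. Poincar\'e's inequality on such arcs gives
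\[
\int|v|^2d\theta\leq Ct^2\int|\partial_\theta v|^2d\theta+Ct^{-\mu}\int f_0|v|^2d\theta.
\]
Take $t=r^{-\nu}$, multiply by $r^{2\nu-1}$, and integrate over $r\geq1$.

For the second assertion, \eqref{box} gives $q(u)\geq8c\int(\Delta\phi+\Delta P)|u|^2$ and $q(u)\geq\|\nabla u\|^2-\int\Delta\phi\,|u|^2$. Now apply \eqref{uncertainty} to $|u|$, using $|d|u||\leq|\nabla u|$.
\end{proof}

Let $\phi$ be coercive on $D$, and let $g\in C_c^\infty(D)$. There is a unique $u\in\HH(D)$ with
\begin{equation}\label{dirichlet}
q(u,v)=4(g,Z^*v),\qquad v\in\HH(D).
\end{equation}
It is smooth in $D$ and solves $\Box u=4Zg$.

\begin{lem}\label{agmon}
Let $u$ solve \eqref{dirichlet}.
\begin{itemize}
\item[(i)] If $a$ is a bounded real Lipschitz function vanishing near $\supp g$, and $\int|da|^2|v|^2\leq\frac12q(v)$ on $\HH(D)$, then $q(e^au)\leq16\|g\|^2$. Hence $\|e^a\nabla u\|+\|e^au\|\leq C\|g\|$.
\item[(ii)] If $\chi\in C_c^\infty(D)$ equals $1$ near $\supp g$, then $k=g-Z^*(\chi u)$ satisfies $4\|Zk\|\leq\|[\Box,\chi]u\|$.
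\end{itemize}
\end{lem}

\begin{proof}
For (i), we have
\[
q(e^au)-\int|da|^2|e^au|^2=\Re q(u,e^{2a}u)=4\Re(g,Z^*(e^au))\leq2\|g\|\,q(e^au)^{1/2}.
\]
For (ii), pair the identity $4Zk=4Z^*Z(\chi u)-[\Box,\chi]u$ with $Zk$, and use $Z^2=0$.
\end{proof}

Next we change variables. Let $D$ be bounded and let $\psi$ be a second weight. Let $G$ be a $C^1$ diffeomorphism from a neighborhood of $\overline D$ onto its image, and suppose that
\[
G^*A_\psi=A_\phi+dS+\gamma,
\]
with $S$ a real $C^1$ function. Put $Uu=e^{-iS}u\circ G$, acting on each coefficient. Then $(\nabla_\psi u)\circ G=e^{iS}\,{}^t(dG)^{-1}(\nabla_\phi-i\gamma)Uu$. Hence $q_\psi(u,v)=\tilde q(Uu,Uv)$, where $\widetilde V=V_\psi\circ G$ and
\begin{equation}\label{pullback}
\tilde q(u,v)=\int_D\Bigl[{}^t(dG)^{-1}(\nabla_\phi u-i\gamma u)\cdot{}^t(dG)^{-1}(\overline{\nabla_\phi v}+i\gamma\bar v)+\widetilde Vu\cdot\bar v\Bigr]\det dG.
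\end{equation}
Here we assume $\det dG>0$, and the dot product is bilinear. Formula \eqref{pullback} also makes sense for complex $dG$, $\gamma$ and $\widetilde V$.

\begin{lem}\label{family}
Let $\phi$ be coercive on $D$ with constant $c$. Suppose that at almost every point $dG$, $\gamma$ and $\widetilde V$ depend holomorphically on a parameter, and
\[
|dG-1|+W^{-1/2}|\gamma|+W^{-1}|\widetilde V-V_\phi|\leq\delta',
\]
where $\delta'$ is small in terms of $c$ and $n$. Then $\Re\tilde q(u,u)\geq\frac c2\tn u^2$. If $\Lambda$ is a holomorphic family of bounded antilinear functionals, the solution of $\tilde q(u,\cdot)=\Lambda$ is holomorphic in the parameter, and $\tn u\leq2\|\Lambda\|/c$.
\end{lem}

\begin{proof}
The forms $\tilde q$ are holomorphic in the parameter, and $|(\tilde q-q_\phi)(u,v)|\leq C_n\delta'\tn u\,\tn v$. Invert by a Neumann series.
\end{proof}

\subsection{A $\db$ estimate}

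We use H\"ormander's theorem in the following form \cite{Ho,Dem}. Let $\psi$ be smooth and plurisubharmonic on a pseudoconvex open set, and let $f$ be a $\db$-closed $(0,1)$-form. Then $\db v=f$ has a solution with $\int|v|^2e^{-\psi}\leq\int|f|^2_{\LL\psi}e^{-\psi}$, provided the right side is finite. Here $|\cdot|_{\LL\psi}$ is the norm dual to the Levi form.

\begin{lem}\label{dbar}
In cases {\rm(I)} and {\rm(II)} there is a ball $\Omega_0$ about $0$ such that, for small $h$ and all $f\in C_c^\infty(\Omega_0)$, we have $\|(1-\Pi)f\|_{L^2_\Phi}\leq C\|\db f\|_{L^2_\Phi}$.
\end{lem}

\begin{proof}
It suffices to find a bounded smooth $\lambda$ such that, for small $h$, $2\Phi/h+\lambda$ is plurisubharmonic on $\Omega$ and has Levi form at least $c>0$ on $\Omega_0$. In case (I), $\Phi$ is strictly plurisubharmonic on a punctured ball. Take $\lambda=\chi|x|^2$, with $\chi$ supported in that ball and equal to $1$ near $0$. In case (II), take the logarithmic potential of $\chi_1-\chi_2$. Here $\chi_1,\chi_2\geq0$ are test functions with the same integral, $\chi_1=1$ near $0$, and $\supp\chi_2\subset\{\Delta\Phi>0\}$.
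\end{proof}

\section{The approximate Bergman kernel}\label{kernel}

\subsection{Polynomial weights}

The function $K_\epsilon$ is the Bergman kernel of $e^{-2\phi_\epsilon}$ on $\epsilon^{-1}\Omega$, where $\phi_\epsilon(z)=\epsilon^{-m}\Phi(\epsilon z)$. For a large integer $N$, put
\[
R=N^{1/m}\ \text{ in case (I)},\qquad R=N^{1/\nu}\ \text{ in case (II)},\qquad\eta=N^{-\mu/2}.
\]
Definition \eqref{sigma} says that
\begin{equation}\label{scales}
RN^{-\sigma}=\min(N^{1-s},\eta).
\end{equation}
Throughout, $\tau\in\CC$ satisfies $|\tau|\leq\delta N^{-\sigma}$, with $\delta$ small. Constants are independent of $N$, and in this section also of $\delta$.

Let $P_{m+k}$ be the homogeneous terms of the Taylor series of $\Phi$, and set
\[
\psi_\tau=P+\sum_{k=1}^N\tau^kP_{m+k},\qquad A_\tau=d^c\psi_\tau,\qquad V_\tau=8\LL\psi_\tau-\Delta\psi_\tau.
\]
These are polynomials on $\RR^{2n}$, and we extend them to its complexification $\CC^{2n}$. There $|P_{m+k}(\zeta)|\leq C^kk!^{s-1}|\zeta|^{m+k}$ for $k\geq1$, with corresponding bounds for the first two derivatives. Since $k!\leq l!\,N^{k-l}$ for $l\leq k\leq N$, \eqref{scales} gives
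\begin{equation}\label{series}
\sum_{k=l}^NkC^kk!^{s-1}|\tau r|^{k-l}\leq C',\qquad l=1,2,\quad0\leq r\leq4R.
\end{equation}
By Taylor's formula, for $0<\epsilon\leq\delta N^{-\sigma}$ and $|z|\leq R$,
\begin{equation}\label{taylor}
|\phi_\epsilon(z)-\psi_\epsilon(z)|\leq R^m(CN^{s-1}\epsilon R)^{N+1}\leq Ce^{-N}.
\end{equation}

\subsection{Straightening the curvature}

Let $B=\{|z|<R\}$.

\begin{prop}\label{moser}
There are maps $G_\tau:B\to\CC^{2n}$, functions $S_\tau$ and one-forms $\gamma_\tau$ with the following properties. At almost every $z$, they and $dG_\tau$ are holomorphic in $\tau$, and
\begin{gather*}
|G_\tau(z)-z|\leq C\delta|z|,\qquad|S_\tau(z)|\leq C|z|^m,\\
|dG_\tau-1|+W^{-1/2}|\gamma_\tau|+W^{-1}|V_\tau\circ G_\tau-V_0|\leq C\delta.
\end{gather*}
For real $\tau$ they are real, $S_\tau$ is $C^1$, and $G_\tau$ is a $C^1$ diffeomorphism near $\overline B$ which is smooth off $0$. Moreover, $W\circ G_\tau\asymp W$ and
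\[
G_\tau^*A_\tau=A_0+dS_\tau+\gamma_\tau.
\]
\end{prop}

\begin{proof}
Write $r=|z|$. Let $\varrho(z)=r$ in case (I), and let $\varrho(z)$ be the distance to the zero set of $\Delta P$ in case (II). For $r<2R$ and $\varrho(z)>0$, let $\BB_z\subset\CC^{2n}$ be the complex ball with center $z$ and radius $c_*\varrho(z)$, where $c_*$ is small and fixed.

\textbf{Step 1.} We find a decomposition $\partial_\tau A_\tau=\beta_\tau+dT_\tau$ and a two-form $\omega_\tau$, nondegenerate off $0$, such that $T_\tau$ and the vector field defined by $\iota_{X_\tau}\omega_\tau=-\beta_\tau$ are holomorphic on $\BB_z$, with
\begin{equation}\label{field}
|T_\tau|\leq Cr^{m+1},\qquad|X_\tau|\leq C\varrho(z)\,r/\eta\quad\text{on }\BB_z.
\end{equation}

In case (I), take $T_\tau=0$ and $\omega_\tau=dA_\tau$. On $\BB_z$ we have $|\beta_\tau|\leq Cr^m$ and $|\omega_\tau-dA_0(z)|\leq C(c_*+\delta)r^{m-2}$, by \eqref{series}. The inverse of $dA_0(z)$ is $\OO(r^{2-m})$ and $\eta=1$, so \eqref{field} follows.

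In case (II), write
\[
\Delta P_{m+k}=r^{m+k-2}f_k(\theta),\qquad\Delta\psi_\tau=r^{m-2}f,\qquad f=\sum_{k=0}^N(\tau r)^kf_k.
\]
Let $\theta_i$ be the zeros of $f_0$, let $\mu_i$ be their multiplicities, and let $\mathsf d$ be the distance from $\theta$ to these zeros. Then $\varrho\asymp r\mathsf d$ and $\mathsf d^\mu\leq Cf_0$. Since $\Phi$ is subharmonic, $f_0+tf_1+Ct^2\geq0$ for small $t$ of either sign. Thus
\begin{equation}\label{glaeser}
f_1^2\leq Cf_0,
\end{equation}
and $f_1$ vanishes to order at least $\mu_i/2$ at $\theta_i$.

Polar coordinates extend holomorphically to $\BB_z$, where $\theta$ varies by $\OO(c_*\mathsf d)$. In the estimates on $\BB_z$ below, $r$, $\mathsf d$ and $f_0$ are evaluated at the center $z$. By \eqref{series}, \eqref{glaeser} and $|\tau|r\leq2\delta\eta$,
\begin{equation}\label{fbound}
|f-f_0|\leq C(c_*+\delta)(f_0+\eta^2)\quad\text{on }\BB_z.
\end{equation}
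We take $\omega_\tau=r^{m-1}(f+\eta^2)\,dr\wedge d\theta$.

The form $\beta_\tau$ must be small near the rays $\theta=\theta_i$. By Hermite interpolation, choose real trigonometric polynomials $\ell_k$ of fixed degree, depending linearly on $f_k$, with
\[
\ell_k(\theta)=\int_{\theta_i}^\theta f_k+\OO(|\theta-\theta_i|^{\mu+2})\quad\text{for every }i.
\]
On $\BB_z$ we have $|\ell_k|+|f_k-\ell_k'|\leq C^kk!^{s-1}\mathsf d$. For $k=1$, \eqref{glaeser} improves this bound to $C\mathsf d\sqrt{f_0}$. Put
\[
\beta^{(k)}=\frac{r^{m+k}}{m+k}(f_k-\ell_k')\,d\theta-r^{m+k-1}\ell_k\,dr.
\]
Then $d\beta^{(k)}=r^{m+k-1}f_k\,dr\wedge d\theta=dd^cP_{m+k}$. By homogeneity, $d^cP_{m+k}-\beta^{(k)}=dT^{(k)}$, where $T^{(k)}=(m+k)^{-1}\iota_{r\partial_r}(d^cP_{m+k}-\beta^{(k)})$. Set
\[
\beta_\tau=\sum_{k=1}^Nk\tau^{k-1}\beta^{(k)},\qquad T_\tau=\sum_{k=1}^Nk\tau^{k-1}T^{(k)}.
\]
By \eqref{series}, $|T_\tau|\leq Cr^{m+1}$ and
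\begin{equation}\label{betabound}
|\beta_\tau|\leq Cr^m\mathsf d\,(\sqrt{f_0}+\eta)\quad\text{on }\BB_z.
\end{equation}
With \eqref{fbound} this gives $|X_\tau|\leq Cr^2\mathsf d/(\sqrt{f_0}+\eta)$, and \eqref{field} follows.

\textbf{Step 2.} Solve $\partial_\tau G_\tau=X_\tau\circ G_\tau$, $G_0=\mathrm{id}$. We have $|\tau|\leq\delta\eta/R$. By \eqref{field}, the solution exists and is holomorphic for initial points in the ball concentric with $\BB_z$ of half the radius, and it moves them by at most $C\delta\varrho(z)$. Cauchy's inequalities give $|dG_\tau(z)-1|\leq C\delta$.

For real $\tau$, the field $X_\tau$ is real and smooth on $0<r<2R$. By \eqref{field} and continuity, $|dX_\tau|\leq Cr/\eta$, so it is also $C^1$ at $0$. Hence $G_\tau$ is a diffeomorphism as stated. Since $G_\tau(z)\in\BB_z$, we have $W\circ G_\tau\asymp W$.

Cartan's formula gives the required identity for $G_\tau^*A_\tau$, with
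\[
S_\tau=\int_0^\tau\bigl(T_t+A_t(X_t)\bigr)\circ G_t\,dt,\qquad\gamma_\tau=\int_0^\tau G_t^*(\beta_t+\iota_{X_t}dA_t)\,dt.
\]
The bound for $S_\tau$ follows from \eqref{field} and $|A_t|\leq Cr^{m-1}$.

\textbf{Step 3.} In case (I), $\gamma_\tau=0$ and $|V_\tau\circ G_\tau-V_0|\leq C\delta r^{m-2}$, which finishes the proof. In case (II), $\beta_t+\iota_{X_t}dA_t=\eta^2(f+\eta^2)^{-1}\beta_t$. Since $\mu\geq2$, we have
\[
\mathsf d\,\eta^{1-2/\mu}\leq\mathsf d^{\mu/2}+\eta\leq C(\sqrt{f_0}+\eta).
\]
Also $\eta^{2+2/\mu}=N^{-\mu-1}=R^{\nu-m}$. Thus \eqref{fbound} and \eqref{betabound} give, on $B$,
\[
|\gamma_\tau|\leq C\,\frac{\delta\eta}R\,\frac{\eta^2r^m\mathsf d}{\sqrt{f_0}+\eta}\leq C\delta r^{m-1}\eta^{2+2/\mu}\leq C\delta r^{\nu-1}.
\]
Finally, $V_\tau=\Delta\psi_\tau$ when $n=1$. On $\BB_z$ we have $|V_\tau-V_0|\leq C\delta r^{m-2}(f_0+\eta^2)$ and $|V_0|\leq Cr^{m-2}f_0$. The second bound and Cauchy's inequalities give $|V_0(G_\tau(z))-V_0(z)|\leq C\delta r^{m-2}f_0$. It remains to note that $r^{m-2}\eta^2=r^{m-2}R^{-\nu\mu}\leq r^{2\nu-2}$.
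\end{proof}

\subsection{Holomorphic dependence on the scaling parameter}

Let $\tau$ be real for now, and put $B_\tau=G_\tau(B)$, so that $B_\tau\supset\{|z|\leq3R/4\}$. Lemmas \ref{coercive} and \ref{family}, with $\phi=P$, show that $\psi_\tau$ is coercive on $B_\tau$, uniformly in $N$ and $\tau$.

Let $R_1=\delta_1N^{1/m}$, where $\delta_1\leq1/20$ will be chosen later, and let $N\geq N_0$ be so large that $R_1\geq1$. Let $\chi_0$ be a rescaled standard cutoff, equal to $1$ for $|y|\leq2R_1$ and supported in $|y|<3R_1$. Put $\chi_\tau=\chi_0\circ G_\tau^{-1}$. For $|w|\leq R_1$, define
\[
g_w(y)=-\frac{(n-1)!}{\pi^n}\,e^{\psi_\tau(y)}\sum_j\frac{\partial\chi_\tau}{\partial y_j}(y)\,\frac{y_j-w_j}{|y-w|^{2n}}.
\]
This is a test function supported in $|y|<R/4$, and $\|g_w\|\leq Ce^{CR_1^m}$. The Bochner--Martinelli formula for $\chi_\tau f$ reads
\begin{equation}\label{BM}
(e^{-\psi_\tau}f,g_w)=f(w)\quad\text{for $f$ holomorphic on }B.
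\end{equation}
Let $u_w$ solve \eqref{dirichlet} with $\phi=\psi_\tau$, $D=B_\tau$ and $g=g_w$. Our approximate kernel is
\[
F_N(\tau)=(g_w-Z^*u_w,g_z),\qquad|z|,|w|\leq R_1.
\]

\begin{prop}\label{holomorphic}
$F_N$ extends holomorphically to $|\tau|\leq\delta N^{-\sigma}$, with $|F_N|\leq e^{CN}$.
\end{prop}

\begin{proof}
Let $U$ be the map associated with $G_\tau$ and $S_\tau$. Consider the number $(g_w,g_z)$ and the functionals $v\mapsto(g_w,Z^*U^{-1}v)$ and $v\mapsto(Z^*U^{-1}v,g_z)$. After the change of variables $G_\tau$, they are integrals over the fixed shell $2R_1\leq|y|\leq3R_1$. The integrands are polynomial expressions in
\[
d\chi_0,\quad e^{\pm iS_\tau},\quad e^{\psi_\tau\circ G_\tau},\quad(dG_\tau)^{\pm1},\quad\gamma_\tau,\quad G_\tau-w,\quad\bigl((G_\tau-w)\cdot(G_\tau-w)\bigr)^{-1},
\]
and, for the functionals, they are linear in $(v,\nabla_Pv)$ or in its conjugate. Here $w$ is viewed as a point of $\RR^{2n}$.

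On the shell, $|G_\tau(y)-y|\leq C\delta|y-w|$ also for complex $\tau$. Hence $|(G_\tau-w)\cdot(G_\tau-w)|\geq|y-w|^2/2$. All three objects therefore extend holomorphically, with norms at most $Ce^{CR_1^m}$. By Lemma \ref{family}, so does $Uu_w$.
\end{proof}

\section{Reproducing property and proof of Theorem \ref{main}}\label{reproducing}

\subsection{Decay away from the origin}

\begin{prop}\label{decay}
For real $\tau$, with $c,C$ independent of $\delta_1$,
\[
\int_{B_\tau\cap\{|y|>R/2\}}|\nabla u_w|^2+|u_w|^2\leq Ce^{-cN}\|g_w\|^2.
\]
\end{prop}

\begin{proof}
In case (II), apply Lemma \ref{agmon}(i) with $a=c(|y|^\nu-(R/4)^\nu)_+$, and recall that $R^\nu=N$.

In case (I), that weight would give only $e^{-c\sqrt N}$, so we use a flow instead. Let $H=|y|^2/R^2$, and define $Y$ on the shell $R/4\leq|y|\leq R/2$ by $\iota_YdA_\tau=N\,dH$. As in Step 1 above, $Y$ is holomorphic and $\OO(R)$ within complex distance $c_*R/4$ of the shell, because $N=R^m$. Choose $\chi\in C^\infty(\RR)$ equal to $1$ near $(-\infty,\frac1{16}]$ and to $0$ near $[\frac14,\infty)$. Since $YH=0$, the flow of $X=\chi'(H)Y$ is
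\[
\Gamma_t(y)=\exp\bigl(t\chi'(H(y))Y\bigr)(y).
\]
This formula is holomorphic for $|t|\leq t_0$, with $t_0$ small and fixed. It gives
\[
|d\Gamma_t-1|\leq C|t|,\qquad|V_\tau\circ\Gamma_t-V_\tau|\leq C|t|W.
\]

For real $t$, $\Gamma_t$ is the identity off the shell and preserves $B_\tau$. By Cartan's formula, $\Gamma_t^*A_\tau=A_\tau+dS$, where
\[
S=\int_0^t\bigl(N\chi(H)+A_\tau(X)\bigr)\circ\Gamma_{t'}\,dt'.
\]
We have $S=Nt$ for $|y|\leq R/4$ and $S=0$ for $|y|\geq R/2$. Thus $v_t=e^{-iS}u_w\circ\Gamma_t$ solves
\[
\tilde q_t(v_t,v)=4e^{-iNt}(g_w,Z^*v),\qquad v\in\HH(B_\tau),
\]
where $\tilde q_t$ is \eqref{pullback} with $\phi=\psi=\psi_\tau$, $G=\Gamma_t$ and $\gamma=0$.

By Lemma \ref{family}, $v_t$ extends holomorphically to $|t|\leq t_0$, with $\tn{v_t}\leq C|e^{-iNt}|\,\|g_w\|$. On $|y|>R/2$ it equals $u_w$ for real $t$, and hence for all $t$. Take $t=-it_0$.
\end{proof}

\subsection{Comparison with the Bergman kernel}

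Write $\|\cdot\|_\epsilon$ for the norm of $L^2(\epsilon^{-1}\Omega,e^{-2\phi_\epsilon})$, and $\Pi_\epsilon$ for its Bergman projection.

\begin{prop}\label{comparison}
If $\delta_1$ is small and $N_0$ is large, then for $N\geq N_0$, $0<\epsilon\leq\delta N^{-\sigma}$ and $|z|,|w|\leq R_1$,
\[
|K_\epsilon(z,\bar w)-F_N(\epsilon)|+\bigl\|1_{\{|y|\geq R\}}K_\epsilon(\cdot,\bar w)\bigr\|_\epsilon\leq C\epsilon^{-1}e^{-cN}.
\]
\end{prop}

\begin{proof}
Take $\tau=\epsilon$. Let $\chi_1$ be a rescaled cutoff, equal to $1$ for $|y|\leq R/2$ and supported in $|y|<3R/4$. Put
\[
f_w=e^{\psi_\epsilon}\bigl(g_w-Z^*(\chi_1u_w)\bigr).
\]
By \eqref{taylor}, Lemma \ref{agmon} and Proposition \ref{decay},
\[
\|f_w\|_\epsilon\leq C\|g_w\|,\qquad\|\db f_w\|_\epsilon\leq Ce^{-cN}\|g_w\|.
\]
Since $\epsilon R\leq\delta$, Lemma \ref{dbar} applies after rescaling. It gives $\|(1-\Pi_\epsilon)f_w\|_\epsilon\leq C\epsilon^{-1}e^{-cN}\|g_w\|$.

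If $f$ is holomorphic, then $Z(e^{-\psi_\epsilon}f)=0$, so \eqref{BM} yields the exact reproducing formula $\int f\overline{f_w}e^{-2\psi_\epsilon}=f(w)$. By \eqref{taylor}, replacing $\psi_\epsilon$ with $\phi_\epsilon$ changes this integral by at most $Ce^{-N}\|f\|_\epsilon\|g_w\|$. Therefore $\|\Pi_\epsilon f_w-K_\epsilon(\cdot,\bar w)\|_\epsilon\leq Ce^{-N}\|g_w\|$, and so
\[
\|f_w-K_\epsilon(\cdot,\bar w)\|_\epsilon\leq C\epsilon^{-1}e^{-cN}\|g_w\|.
\]
Now $f_w$ vanishes for $|y|\geq R$, and by \eqref{BM},
\[
F_N(\epsilon)-K_\epsilon(z,\bar w)=\bigl(e^{-\psi_\epsilon}(f_w-K_\epsilon(\cdot,\bar w)),g_z\bigr).
\]
The factors $\|g_w\|,\|g_z\|\leq Ce^{C\delta_1^mN}$ are absorbed when $\delta_1$ is small.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $z,w$, and put
\[
M=N_0+\lceil\delta_1^{-m}(|z|^m+|w|^m)\rceil,\qquad\epsilon_0=c/(1+|z|+|w|).
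\]
If $c$ is small, the mean value inequality on unit balls gives $|K_\epsilon(z,\bar w)|\leq e^{CM}$ for $\epsilon\leq\epsilon_0$. Since $\sigma\geq1/m$, we have $\delta M^{-\sigma}\leq\epsilon_0$ if $\delta\leq c/3$.

By Propositions \ref{holomorphic} and \ref{comparison}, Lemma \ref{gevrey} applies to $f(\epsilon)=\epsilon K_\epsilon(z,\bar w)$ and the functions $\tau F_N(\tau)$. The coefficient $f_0$ vanishes because $K_\epsilon$ is bounded. Dividing by $\epsilon$ gives \eqref{expansion}, with $b_j=f_{j+1}$.

By induction, each $b_j$ is a locally uniform limit of holomorphic functions of $(z,\bar w)$, so it is entire. The functions $F_N$ involve only the Taylor series of $\Phi$, and $\delta,\delta_1$ can be chosen in common for two given weights. Hence the $b_j$ depend only on that series. Likewise $b_0=\lim F_N(0)$ depends only on $P$. Taking $\Phi=P$ and $\Omega=\CC^n$ gives $b_0=K_P$.
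\end{proof}

The proof shows that $C$ in \eqref{expansion} depends only on $P$, $s$, the Gevrey bounds of $\Phi$ on a fixed ball, and the data in Lemma \ref{dbar}. In case (I), $P$ enters only through $m$, its size, and a lower bound for $\LL P$ on the unit sphere.

\begin{proof}[Proof of Corollary \ref{projection}]
Take $J=\lceil c_0h^{-\kappa}\rceil$, with $c_0$ so small that $CJ^\sigma\epsilon\leq e^{-1}$. For $|x|\leq c_1\rho$, both $|x/\epsilon|^m$ and $|\Phi(x)|/h$ are at most $Cc_1^mh^{-\kappa}$. The first assertion follows for small $c_1$.

In case (I), use Proposition \ref{comparison} with $N=\lfloor c_1^mh^{-\kappa}\rfloor$. For small $c_1$ we have $\epsilon\leq\delta N^{-\sigma}$ and $\epsilon R\leq c_1\rho$. If $|x|\leq c_2\rho$ with $c_2$ small, it follows that $e^{-\Phi(x)/h}K(\cdot,\bar x)$ has norm $\OO(e^{-ch^{-\kappa}})$ in $L^2_\Phi(\{|y|\geq c_1\rho\})$. Combine this with the first assertion and $\Pi u=u$.
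\end{proof}

\section{Optimality: proof of Theorem \ref{optimal}}\label{sharp}

\subsection{Moments of the Bergman kernel}

For a weight $\phi$ on $\CC^n$, let $K_\phi$ be the Bergman kernel of $e^{-2\phi}$, and put
\[
M_k^\phi(w)=\int|z|^{2k}|K_\phi(z,\bar w)|^2e^{-2\phi(z)},\qquad k\geq2.
\]

\begin{lem}\label{moments}
Let $0\leq\epsilon\leq1$, and let $\phi$ be smooth and plurisubharmonic, with $\LL\phi\geq c(\Delta\phi+\Delta P+\epsilon^2|z|^m)$. If $u$ solves \eqref{dirichlet} on $\CC^n$, then $g-Z^*u$ is the orthogonal projection of $g$ onto $\ker Z$. Moreover,
\[
M_k^\phi(w)\leq C^k\min\bigl(k^{2k/\nu},\ (k/\epsilon)^{4k/(m+2)}\bigr),
\]
where $C$ depends only on $P$, $c$, and bounds for $|w|$ and for $|\phi|$ on the unit ball about $w$.
\end{lem}

\begin{proof}
The function $Z^*u$ is orthogonal to $\ker Z$. Lemma \ref{agmon}(ii), with cutoffs tending to $1$, gives $Z(g-Z^*u)=0$. This proves the first assertion.

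Take $g=e^\phi\chi(\cdot-w)$, with $\chi$ radial, supported in the unit ball, and of integral one. The projection of $g$ is $e^{-\phi}K_\phi(\cdot,\bar w)$. By Lemma \ref{coercive}, we may apply Lemma \ref{agmon}(i) to the truncations of $a=c'(|z|^\nu+\epsilon|z|^{1+m/2}-C')_+$. Hence $\|e^{a-\phi}K_\phi(\cdot,\bar w)\|\leq C$. Maximizing $|z|^{2k}e^{-2a}$ completes the proof.
\end{proof}

\begin{prop}\label{lower}
Let $\nu_*=m$ in case {\rm(I)} and $\nu_*=\nu$ in case {\rm(II)}. There is $w\in\CC^n$ such that
\[
\limsup_{k\to\infty}\frac{\log M_k^P(w)}{2k\log k}\geq\frac1{\nu_*}.
\]
\end{prop}

\begin{proof}[Proof in case {\rm(I)}]
The function $P-c|z|^m$ is plurisubharmonic for small $c>0$. By \cite[Theorem 4.4.4]{Ho}, there is an entire $f\neq0$ with $\int|f|^2e^{-2P+2c|z|^m}\jz^{-6n}<\infty$. Hence $K_P(\cdot,\bar w)\neq0$ for some $w$. The spherical means of $|K_P(\cdot,\bar w)|^2$ are positive and nondecreasing. Integrating over $k^{1/m}\leq|z|\leq2k^{1/m}$ gives $M_k^P(w)\geq e^{-Ck}k^{2k/m}$.
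\end{proof}

\subsection{Slow decay along a degenerate ray}

In this subsection we are in case (II), and the weight is $P$. Thus $\Box=4ZZ^*=\nabla^*\nabla+\Delta P$ is a scalar operator. Put $E_\alpha(z)=\exp(\alpha\jz^\nu)$ and $\nu_i=m/(\mu_i+2)\geq\nu$.

For a zero $\theta_i$ and large $r$, introduce the coordinate $\zeta=x+iy$ by
\begin{equation}\label{blowup}
z=e^{i\theta_i}(r-ir^{1-\nu_i}\zeta).
\end{equation}
As $r\to\infty$, the polynomial $\Delta_\zeta P$ tends to a positive multiple of $x^{\mu_i}$. After subtraction of a harmonic polynomial, $P$ therefore tends to $Q_i(x)=c_ix^{\mu_i+2}$, with $c_i>0$. This subtraction conjugates $Z$ and $\Box$ by a unimodular function, which we include in the change of coordinates. Also, locally uniformly in $\zeta$,
\begin{equation}\label{weightlimit}
\jz^\nu-\langle r\rangle^\nu\to\nu y\ \text{ if }\mu_i=\mu,\qquad\jz^\nu-\langle r\rangle^\nu\to0\ \text{ if }\mu_i<\mu.
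\end{equation}

On functions $e^{i\xi y}v(x)$, the limit operator $\Box_{Q_i}$ acts as
\begin{equation}\label{ode}
L_i(\xi)=(\partial_x+Q_i'-\xi)(-\partial_x+Q_i'-\xi)=-\partial_x^2+(Q_i'-\xi)^2+Q_i''.
\end{equation}
These anharmonic oscillators have a common domain and compact resolvent, and they are positive for real $\xi$. By the analytic Fredholm theorem, they are invertible for $\xi$ outside a discrete set. There they are also invertible on the Schwartz space, with an inverse holomorphic in $\xi$. Call $\alpha>0$ \emph{good} if all the $L_i(\xi)$ are invertible on the line $\Im\xi=\nu\alpha$. All but countably many $\alpha$ are good.

\begin{lem}\label{apriori}
If $\alpha$ is good, $u$ is smooth, and $E_\alpha u\to0$ at infinity, then
\[
\sup E_\alpha|u|\leq C_\alpha\sup E_\alpha\jz^{2-2\nu}|\Box u|.
\]
\end{lem}

\begin{proof}
Otherwise there are $u_k$ such that $E_\alpha|u_k|$ attains its maximum $1$ at a point $z_k$, and $E_\alpha|\Box u_k|\leq k^{-1}\jz^{2\nu-2}$. We pass to subsequences freely. If $z_k$ is bounded, elliptic estimates give a nonzero limit $u\in L^2$ with $\Box u=0$. Then $q(\chi u)=\int|d\chi|^2|u|^2\to0$ along cutoffs tending to $1$, which contradicts Lemma \ref{coercive}.

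So $r_k=|z_k|\to\infty$. Where $u\neq0$ we have Kato's inequality
\begin{equation}\label{kato}
\Delta|u|\geq\Delta P\,|u|-|\Box u|.
\end{equation}
At $z_k$ we also have $\Delta|u_k|\leq\Delta(E_\alpha^{-1})$. Hence $\Delta P(z_k)\leq Cr_k^{2\nu-2}$, that is, $f_0(\arg z_k)\leq Cr_k^{-\nu\mu}$. Since $\nu\mu\geq\nu_i\mu_i$, we get $|\arg z_k-\theta_i|\leq Cr_k^{-\nu_i}$ for some fixed $i$. Thus $z_k$ stays bounded in the coordinates \eqref{blowup} with $r=r_k$.

By elliptic estimates and \eqref{weightlimit}, the functions $E_\alpha(z_k)u_k$ converge in these coordinates to some $v\neq0$ with
\[
\Box_{Q_i}v=0,\qquad|v|\leq e^{-\alpha'y},\qquad\alpha'\in\{0,\nu\alpha\}.
\]
The Fourier transform in $y$ of the bounded function $e^{\alpha'y}v$ is a tempered distribution annihilated by $L_i(\xi+i\alpha')$. For $\varphi\in C_c^\infty(\RR^2_{x,\xi})$, the function $L_i(\xi+i\alpha')^{-1}\varphi$ is Schwartz, and $L_i$ equals its transpose. The distribution therefore vanishes on $\varphi$. Hence $v=0$, a contradiction.
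\end{proof}

\begin{proof}[Proof of Proposition \ref{lower} in case {\rm(II)}]
Suppose that no such $w$ exists.

\textbf{Step 1.} The functions $\log M_k^P(w)/(2k\log k)$ are subharmonic in $w$. By Lemma \ref{moments} they are locally uniformly bounded above, with upper limit at most $1/\nu$. The upper regularization of this limit is subharmonic and bounded above on $\CC$, so it is a constant, possibly $-\infty$. It equals the upper limit almost everywhere, so the constant is less than $1/\nu$.

By Hartogs' lemma, there is $\nu'>\nu$ such that $M_k^P(w)\leq k^{2k/\nu'}$ for large $k$, locally uniformly in $w$. The norm of $e^{-P}K_P(\cdot,\bar w)$ on $|z|>r$ is therefore $\OO(e^{-cr^{\nu'}})$. Let $g$ be any test function, and let $u$ solve \eqref{dirichlet}. Lemma \ref{moments} now gives $E_\alpha Z^*u\in L^2$ for every $\alpha$.

\textbf{Step 2.} We show that $u$ decays as well. For $t>0$, let $a=\alpha\jz^\nu/(1+t\jz^\nu)$. Both $a$ and $da$ are bounded, and $|\Delta a|\leq C\alpha\jz^{\nu-2}$ uniformly in $t$. Since $e^aZ_P^*e^{-a}=Z_{P+a}^*$, \eqref{box} and \eqref{uncertainty} give
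\[
4\|e^aZ^*u\|^2=q_{P+a}(e^au)\geq\int\bigl(c\jz^{2\nu-2}-C\alpha\jz^{\nu-2}\bigr)e^{2a}|u|^2.
\]
Letting $t\to0$, we obtain $E_\alpha u\in L^2$ for all $\alpha$. By \eqref{kato}, $|u|$ is subharmonic off $\supp g$. Hence $E_\alpha u\to0$ at infinity for all $\alpha$, and Lemma \ref{apriori} applies to $u$.

\textbf{Step 3.} Choose $i$ with $\mu_i=\mu$, and write $Q=Q_i$. Take for $g$ a fixed test function of the coordinate $\zeta$ in \eqref{blowup}, and let $r\to\infty$. In these coordinates, Lemma \ref{apriori} bounds the solution of $\Box u=4Zg$ by $C_\alpha E_\alpha(r)/E_\alpha(z)$. A subsequence converges to a function $v$ with
\[
\Box_Qv=4Z_Qg,\qquad|v|\leq C_\alpha e^{-\nu\alpha y}\quad\text{for every good }\alpha.
\]
Thus $\hat v(x,\xi)=\int e^{-i\xi y}v\,dy$ converges for every $\xi$ with $\Im\xi>0$, and is bounded in $x$. It solves $L_i(\xi)\hat v=2(\partial_x+Q'-\xi)\hat g$. By \eqref{ode},
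\[
(-\partial_x+Q'-\xi)\hat v=2\hat g+c(\xi)e^{\xi x-Q}.
\]
After multiplication by $e^{\xi x-Q}$, the left side becomes $-\partial_x(e^{\xi x-Q}\hat v)$. Integrating, we find
\begin{equation}\label{obstruction}
2\iint g\,e^{\xi(x-iy)-Q(x)}\,dx\,dy+c(\xi)I(\xi)=0,\qquad I(\xi)=\int e^{2(\xi x-Q(x))}dx.
\end{equation}
The entire function $I$ is even, nonconstant, and of order less than $2$. By Hadamard's theorem it has a zero $\xi_0$. Since $I>0$ on $\RR$, we may take $\Im\xi_0>0$. Then \eqref{obstruction} at $\xi_0$ cannot hold for every $g$, a contradiction.
\end{proof}

\subsection{Construction of the weight}

\begin{proof}[Proof of Theorem \ref{optimal}]
Fix $w$ as in Proposition \ref{lower}. For $k>m/2$ and a small $\lambda>0$, put
\[
\varphi_k(x)=\lambda^k\Bigl(\frac{k^{2s-2}|x|^2}{1+k^{2s-2}|x|^2}\Bigr)^k.
\]
The function $|x|^2/(1+|x|^2)$ is holomorphic and bounded on a tube about $\RR^{2n}$. Cauchy's inequalities and $k^l\leq l!\,e^k$ give $|\partial^\beta\varphi_k|\leq(C\lambda)^kC^{|\beta|}\beta!^s$. Since $\varphi_k$ vanishes to order at least $m+2$ at $0$, its Hessian is bounded by $(C\lambda)^k|x|^m$. For $t$ in the open unit ball of the real space $\ell^\infty$, let
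\[
\Phi_t=P+|x|^{m+2}+\sum_kt_k\varphi_k.
\]
Then $\Phi_t\in\GG^s(\CC^n)$ and $\LL(\Phi_t-P)\asymp|x|^m$. Theorem \ref{main} applies to $\Phi_t$, and Lemma \ref{moments} applies to its rescalings $\phi_{t,\epsilon}$, both uniformly in $t$. For fixed $\epsilon$, the rescaled kernel $K_{t,\epsilon}(w,\bar w)$ is continuous in $t$. By induction and the uniformity of \eqref{expansion}, so are its coefficients $b_j^t(w,\bar w)$.

For rational $\sigma'\in(0,\sigma)$ and an integer $C_0$, define a closed set $\mathcal E(\sigma',C_0)$ of parameters as follows. If $s-1\geq\mu/2$, require $|b_j^t(w,\bar w)|\leq C_0^{j+1}j!^{\sigma'}$ for all $j$. Otherwise require
\begin{equation}\label{better}
\Bigl|K_{t,\epsilon}(w,\bar w)-\sum_{j<J}b_j^t(w,\bar w)\epsilon^j\Bigr|\leq C_0^{J+1}J!^{\sigma'}\epsilon^J,\qquad J\geq0,\quad0<\epsilon\leq1/C_0.
\end{equation}
By Baire's theorem, it suffices to show that these sets have empty interior.

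Suppose that one of them has an interior point $t^0$. Then for some $v_0>0$ it contains $t^0+ve_k$ for all $k$ and $0\leq v\leq v_0$, where the $e_k$ are the coordinate vectors. Put
\[
D_k(\epsilon)=\frac{K_{t^0+v_0e_k,\epsilon}(w,\bar w)-K_{t^0,\epsilon}(w,\bar w)}{2v_0\lambda^kk^{2k(s-1)}\epsilon^{2k-m}}.
\]
For bounded $\varphi$ we have $K_{\phi+v\varphi}(\cdot,\bar w)=(\Pi_\phi e^{-2v\varphi})^{-1}K_\phi(\cdot,\bar w)$, where $\Pi_\phi$ is the Bergman projection and the inverse is taken on its range (cf.\ \cite{PW}). Hence $\partial_vK_{\phi+v\varphi}(w,\bar w)|_{v=0}=2\int\varphi|K_\phi(\cdot,\bar w)|^2e^{-2\phi}$. It follows that $D_k(\epsilon)$ is the average, over the segment from $t^0$ to $t^0+v_0e_k$, of
\[
\int\frac{|z|^{2k}}{(1+k^{2s-2}\epsilon^2|z|^2)^k}\,|K_{t,\epsilon}(z,\bar w)|^2e^{-2\phi_{t,\epsilon}(z)}.
\]
By Lemma \ref{moments}, $D_k$ is bounded as $\epsilon\to0$. The expansion of its numerator therefore starts at order $2k-m$, and $D_k(0+)$ exists. Fatou's lemma, the convergence $K_{t,\epsilon}\to K_P$, and Lemma \ref{moments} give
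\begin{equation}\label{Dk}
D_k(0+)\geq M_k^P(w),\qquad0\leq D_k(\epsilon)\leq C^k(k/\epsilon)^{4k/(m+2)}.
\end{equation}

If $s-1\geq\mu/2$, the bound on the coefficients of order $2k-m$ gives $M_k^P(w)\leq C^kk^{2k(\sigma'-s+1)}$. Proposition \ref{lower} then yields $\sigma'\geq s-1+1/\nu_*=\sigma$, a contradiction.

Now let $s-1<\mu/2$. Choose $\sigma_1\in(\sigma',\sigma)$ and an integer $l$ with $\sigma_1(l-2)>\sigma'l$, and use \eqref{better} with $J=lk$. We obtain a polynomial $p$ of degree less than $lk$, with $p(0)=D_k(0+)$, such that for large $k$
\[
|D_k-p|\leq C^kk^{(\sigma'l-\sigma_1(l-2))k}\leq1\quad\text{on }I_k=[k^{-\sigma_1},2k^{-\sigma_1}].
\]
Chebyshev's inequality for polynomials gives $|p(0)|\leq6^{lk}\sup_{I_k}|p|$. With \eqref{Dk}, we get
\[
M_k^P(w)\leq C^kk^{4k(1+\sigma_1)/(m+2)}.
\]
By Proposition \ref{lower},
\[
\sigma_1\geq\frac{m+2}{2\nu}-1=\frac\mu2+\frac{\mu+2}m=\sigma,
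\]
which is again a contradiction.
\end{proof}

\appendix

\section{Weighted homogeneous leading parts: proof of Theorem \ref{weighted}}\label{app}

We use Catlin's theorem \cite[Theorem 9.2]{Ca87}. A point of finite type of a smooth pseudoconvex boundary $\{r=0\}$ has a neighborhood $U$ with the following property, for some $c,\eta>0$. For all large $k$ there is a smooth function $\Lambda$ with $|\Lambda|\leq1$ and $\LL\Lambda\geq ck^\eta$ on $U\cap\{-1/k<r<0\}$. Such functions can be patched by means of the inequality
\begin{equation}\label{patch}
\LL(\chi^2e^\Lambda)\geq e^\Lambda(\chi^2\LL\Lambda-C_\chi),
\end{equation}
which holds for any real cutoff $\chi$ by the Cauchy--Schwarz inequality. Note that $P$ is a plurisubharmonic polynomial with $P\circ\pi_\epsilon=\epsilon^mP$.

\textbf{Step 1: local weights.} Take $r=\log|\zeta|+P(z)$. The part of $\{r=0\}$ over $|z|\leq2$ is compact, and is locally equivalent to the given hypersurface. Patch Catlin's functions and average over rotations of $\zeta$. This gives uniformly bounded functions $\Lambda(z,t)$, $t=\log|\zeta|$, whose Levi form in $(z,\zeta)$ is at least $ck^\eta$ for $|z|\leq2$ and $-1/k<r<0$. Fix $0\leq\vartheta\in C_c^\infty(0,1)$ of integral one, and put
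\[
\lambda_k(z)=\int\Lambda(z,-P(z)-v/k)\,\vartheta(v)\,dv.
\]
The chain rule gives $\LL\lambda_k\geq ck^\eta-(\int\partial_t\Lambda\,\vartheta\,dv)\LL P$, and the last integral is $\OO(k)$ by integration by parts. Thus
\[
|\lambda_k|\leq C,\qquad\LL\lambda_k\geq ck^\eta-Ck\,\LL P\quad\text{on }|z|\leq2.
\]

\textbf{Step 2: a global weight.} Let $B$ be the unit ball, and let $l_0$ be large. Let $\chi_{l_0}\in C_c^\infty(2B)$ equal $1$ on $B$. For $l>l_0$, let $\chi_l$ be one fixed function in $C_c^\infty(2B\setminus\{0\})$ equal to $1$ on $B\setminus\pi_{1/2}B$. Set
\[
\lambda=c\sum_{l\geq l_0}\bigl(\chi_l^2\exp\lambda_{2^{lm}}\bigr)\circ\pi_{2^{-l}}.
\]
At each point the contributing indices lie in an interval of bounded length, and one of the cutoffs equals $1$. So $\lambda$ is bounded. Put $[z]=1+\sum|z_j|^{1/p_j}$ and, in this appendix, $\nu=m\eta/2$. For small $c$ and large $l_0$, \eqref{patch} and the homogeneity of $P$ give
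\[
\Theta(\xi):=\LL(P+\lambda)(\xi)\geq c'[z]^{2\nu}\sum_j[z]^{-2p_j}|\xi_j|^2.
\]

\textbf{Step 3: a weighted estimate.} We use the twisting argument of \cite{BC}. Let $\psi$ be real and measurable with $|\psi-P|\leq1$, and let $v\in L^2(e^{-2\psi})$ be orthogonal to the holomorphic functions in this space. Let $a$ be smooth and bounded, with $|\partial a(\xi)|^2+|\LL a(\xi)|\leq c\,\Theta(\xi)$ for a small $c$. Then $e^{2a}v$ is the minimal solution of its $\db$ equation in $L^2(e^{-2\psi-2a})$. H\"ormander's theorem, for the equivalent weight $2(P+\lambda+a)$, bounds its squared norm by $C\int|\db v+2v\db a|_\Theta^2e^{2a-2\psi}$. Absorbing the second term, we get
\begin{equation}\label{twist}
\int|v|^2e^{2a-2\psi}\leq C\int|\db v|^2_\Theta\,e^{2a-2\psi}.
\end{equation}

\textbf{Step 4: holomorphic approximation.} Put $\sigma_P=(m+1)/\nu$, $R=N^{1/\nu}$ and $D_t=\pi_R(tB)$. Let $P_{m+k}$ now denote the Taylor terms of weighted degree $m+k$. Their ordinary degree is at most $(m+k)/p_1$, so $|P_{m+k}|\leq C^kk!^{(s-1)/p_1}R^{m+k}$ on $D_3$. Define
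\[
\psi_\tau=P+1_{D_3}\sum_{k=1}^N\tau^kP_{m+k},\qquad|\tau|\leq\delta N^{-\sigma}.
\]
Then $|\psi_\tau-P|\leq1/10$. Let $\phi_\epsilon=\epsilon^{-m}\Phi\circ\pi_\epsilon$. Taylor's formula to the ordinary order $\lfloor(m+N)/p_1\rfloor$ gives, on $D_3$,
\[
|\phi_\epsilon-\psi_\epsilon|\leq R^m\bigl(CN^{(s-1)/p_1}\epsilon R\bigr)^{N+1}\leq Ce^{-N}.
\]
Let $z,w$ lie in a fixed compact set. By a Neumann series,
\[
k_w=\bigl(\Pi_Pe^{-2(\psi_\tau-P)}\bigr)^{-1}K_P(\cdot,\bar w)\quad\text{and}\quad F_N(\tau)=k_w(z)
\]
are holomorphic in $\tau$ and uniformly bounded. For real $\tau$, $k_w$ is the reproducing kernel of $e^{-2\psi_\tau}$ at $w$.

\textbf{Step 5: comparison.} Take $\tau=\epsilon$ and $\psi=\psi_\epsilon$, with $N$ large. Let $a=cN\chi\circ\pi_{1/R}$, where $\chi=0$ on $\frac12B$ and $\chi=1$ off $B$. For small $c$, both $a$ and $-a$ are admissible in \eqref{twist}. Let $\chi_1$ be a rescaled cutoff, equal to $1$ on $D_1$ and supported in $D_2$. Powers of $R$ will be absorbed in $e^{-cN}$.

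Let $g$ be $e^{2\psi}$ times a fixed radial bump of integral one centered at $w$. Its projection is $k_w$. Applying \eqref{twist} to $g-k_w$ shows that $k_w$ has norm $\OO(e^{-cN})$ off $D_1$. Hence $\db(\chi_1k_w)$ has norm $\OO(e^{-cN})$.

Next let $f$ be holomorphic on $D_3$. Apply \eqref{twist}, with $-a$, to $v=(1-\Pi_\psi)(\chi_1f)$. Since $v$ is holomorphic on $D_1$, the mean value inequality gives
\[
\Bigl|f(w)-\int f\,\overline{\chi_1k_w}\,e^{-2\psi}\Bigr|=|v(w)|\leq Ce^{-cN}\|e^{-\psi}f\|_{L^2(D_2)}.
\]
Because $\Omega$ is bounded, the conclusion of Lemma \ref{dbar} holds, with $\lambda=|x|^2$ in its proof. Rescaling it costs a factor $\epsilon^{-p_n}$. The argument of Proposition \ref{comparison}, with $f_w=\chi_1k_w$, now gives $\|f_w-K_\epsilon(\cdot,\bar w)\|_\epsilon\leq C\epsilon^{-p_n}e^{-cN}$. By the mean value inequality,
\[
|K_\epsilon(z,\bar w)-F_N(\epsilon)|\leq C\epsilon^{-p_n}e^{-cN}.
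\]
Apply Lemma \ref{gevrey} to $\epsilon^{p_n}K_\epsilon(z,\bar w)$. Its first $p_n$ coefficients vanish because $K_\epsilon$ is locally bounded, and the theorem follows. \qed

\end{document}
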